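\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cp}{\mathcal{P}}

\title{Roots and delays in dynamic broadcast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
El-Hayek, Henzinger and Schmid showed that in any sequence of about
$(1+\sqrt2)n+k$ digraphs on $n$ vertices, each having $k$ roots, some $k$
vertices reach all the others. We prove that $2n-3$ digraphs suffice for every
$k$, and that so do $n+\sqrt2(n-k)$. For $k\ge\frac23n$ we show that $2n-k-2$
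may be needed. Together with their lower bound, this determines the answer as
$n+\Theta(n-k)$ in the entire range of $k$. The constant in the second term
remains open. We also construct sequences of undirected trees in which
broadcast takes $\frac{35}{58}n-O(1)$ rounds, so the bound
$\lceil\frac{n-1}{2}\rceil$, known for paths, does not extend to trees.
\end{abstract}

\maketitle

\section{Introduction}

All graphs and digraphs below have the same vertex set $V$, of size $n\ge2$.
A sequence $G_1,G_2,\ldots$ of digraphs describes a process in which every
vertex starts with a message of its own, and in \emph{round} $t$ passes all the
messages it holds to its out-neighbors in $G_t$. We write $O_t(x)$ for the set
of vertices holding the message of $x$ after round $t$. Thus
\[
O_0(x)=\{x\},\qquad O_t(x)=O_{t-1}(x)\cup N^+_{G_t}(O_{t-1}(x)).
\]
The vertex $x$ is a \emph{broadcaster at time $t$} if $O_t(x)=V$.

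A \emph{root} of a digraph is a vertex from which there is a directed path to
every vertex. A digraph is \emph{$k$-rooted} if it has at least $k$ roots. Let
$b_k(n)$ be the least $T$ such that every sequence of $T$ $k$-rooted digraphs
has at least $k$ broadcasters at time $T$. The roots may change from round to
round, and this is the source of the difficulty: if they are fixed, then $n-1$
rounds suffice.

The function $b_1(n)$ is the broadcast time in dynamic rooted trees, which
arose in the study of consensus. General $k$ was introduced by El-Hayek,
Henzinger and Schmid \cite{ehs}, whose bounds leave the following open.

\begin{question}\label{mainq}
How does $b_k(n)$ depend on $k$? In particular, by how much can changing the
roots delay the process beyond $n-1$ rounds?
\end{question}

The following is known.
\begin{enumerate}[ (F1)]
\item $b_k(n)\ge n-1$, as shown by a fixed directed cycle, and equality holds
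for $k=n$.
\item $b_1(n)=O(n\log n)$ \cite{cfn,cs}.
\item $b_1(n)=O(n\log\log n)$ \cite{fnw}.
\item $b_1(n)\ge\lceil\frac{3n-1}{2}\rceil-2$ \cite{szs,zss}.
\item $b_k(n)\le\lceil(1+\sqrt2)n\rceil+k-1$ \cite{ehs}.
\item $b_k(n)\ge\lceil\frac{3(n-3k)}{2}\rceil+2$ \cite{ehs}.
\end{enumerate}

The last two bounds move apart as $k$ grows. Beyond $k\approx n/9$ the lower
bound is weaker than (F1), while the upper bound rises to about $3.41n$. Our
first result gives upper and lower bounds that meet as $k$ approaches $n$.

\begin{theorem}\label{main}
Let $1\le k<n$.
\begin{enumerate}
\item $b_k(n)\le 2n-3$.
\item $b_k(n)\le n-2+\lfloor\sqrt2\,(n-k)\rfloor$.
\item $b_k(n)\ge n-1+\min\bigl(n-k-1,\lfloor\frac{k-1}{2}\rfloor\bigr)$.
In particular, if $3k\ge2n-1$ then $b_k(n)\ge2n-k-2$.
\end{enumerate}
\end{theorem}

This answers Question \ref{mainq} as far as the order of magnitude of the delay
is concerned.

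\begin{corollary}\label{order}
For all $1\le k\le n$,
\[
\frac{n-k}{20}-1\ \le\ b_k(n)-(n-1)\ \le\ \sqrt2\,(n-k).
\]
\end{corollary}

Indeed, the case $k=n$ is (F1), and otherwise the upper bound follows from
Part (2). If $k\ge n/10$ then
$\lfloor\frac{k-1}{2}\rfloor\ge\frac{n}{20}-1$, and the lower bound follows from
Part (3). If $k<n/10$ then (F6) gives a delay of at least
$\frac{n-9k}{2}>\frac n{20}$.

Theorem \ref{main} is proved in Section \ref{sec:main}. The upper bounds build
on the double counting in \cite[Section 3]{ehs}, where the roots of early
rounds are counted alongside the vertices. We add two things. The count is
carried out inside a set of $n-k+1$ non-broadcasters, which necessarily
contains a root of every round, and it is applied to all the roots of a round
at once. Also, in Part (1) the progress made in the first $n-1$ rounds is
measured from the side of the receivers.
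\medskip

Our second result concerns undirected graphs, in which messages cross each edge
in both directions. Let $u(n)$ be the least $T$ such that every sequence of $T$
undirected spanning trees has a broadcaster at time $T$. Since connected
undirected graphs are $n$-rooted, $u(n)\le n-1$. A fixed tree has radius at most
$\lceil\frac{n-1}2\rceil$, and Schwarz, Zeiner and Schmid proved that this many
rounds suffice also for an arbitrary sequence of spanning paths. They asked
whether the same holds for trees.

\begin{question}[{\cite[Section 7]{szs}}]\label{undirq}
Is $u(n)=\lceil\frac{n-1}{2}\rceil$?
\end{question}

The answer is no, and for large $n$ even $\frac35n$ rounds are not enough.

\begin{theorem}\label{undirected}
$u(n)\ge35\lfloor\frac n{58}\rfloor$.
\end{theorem}

The construction is given in Section \ref{sec:undirected}.

\begin{remark}
These results fall short of determining either function asymptotically in
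general. For $k\ge\frac23n$ we locate the coefficient of $n-k$ only between $1$
and $\sqrt2$. For fixed $k$ the coefficient of $n$ is left between $\frac32$
and $2$. We have no upper bound matching Theorem \ref{undirected}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Throughout this section $m=n-k\ge1$.

\subsection{Definitions and lemmas}

The two upper bounds share the following setup. Let $G_1,\ldots,G_T$ be
$k$-rooted digraphs, and suppose that there are fewer than $k$ broadcasters at
time $T$. Fix a set $J$ of $m+1$ vertices, none of which is a broadcaster at
time $T$.

Let $R_t$ be the set of roots of $G_t$. Since $|J|+|R_t|>n$, we can choose
\[
x_t\in J\cap R_t\qquad(1\le t\le T).
\]
For $0\le j\le T$ let $\X_j$ be the list consisting of the elements of $J$,
followed by $x_1,\ldots,x_j$. Members of $\X_j$ are always counted with
multiplicity. So $\X_j$ has $m+1+j$ members, and all of them belong to $J$.

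\begin{definition}
Round $t$ is a \emph{hit} for a vertex $x$ if
$O_{t-1}(x)\cap R_t\ne\emptyset$.
\end{definition}

The first lemma is standard, see for example \cite[Lemma 3.2]{ehs}.

\begin{lemma}\label{grow}
If $x\in J$ and round $t\le T$ is a hit for $x$, then
$|O_t(x)|>|O_{t-1}(x)|$.
\end{lemma}

\begin{proof}
The set $O_{t-1}(x)$ contains a root of $G_t$, and since $x\in J$ it is not all
of $V$. A directed path from that root to a vertex outside the set contains an
arc leaving the set.
\end{proof}

The next lemma extends \cite[Lemma 3.3]{ehs} from single vertices to sets. Its
point is that the bound does not depend on the length of the list.

\begin{lemma}\label{few}
Let $0\le j\le t\le T$, and let $Y\subseteq V$ be nonempty. Then at most
$n-|Y|$ members $x$ of $\X_j$ satisfy $O_t(x)\cap Y=\emptyset$.
\end{lemma}

\begin{proof}
Put $B_t=Y$, and for $s=t,t-1,\ldots,1$ put
\[
B_{s-1}=B_s\cup N^-_{G_s}(B_s).
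\]
Then $B_0$ is precisely the set of vertices $x$ with
$O_t(x)\cap Y\neq\emptyset$.

Let $d$ be the number of indices $1\le s\le j$ with $x_s\notin B_0$. For such
an index we have $x_s\notin B_s$. As $x_s$ is a root of $G_s$, this digraph
contains a path from $x_s$ to $B_s$, and hence an arc entering $B_s$ from
outside. Therefore $|B_{s-1}|>|B_s|$. It follows that $|B_0|\ge|Y|+d$. The
number of members of $\X_j$ lying outside $B_0$ is thus
\[
|J\setminus B_0|+d\le n-|B_0|+d\le n-|Y|.\qedhere
\]
\end{proof}

\begin{lemma}\label{hits}
Let $1\le j\le T$ and $1\le t\le T$. Round $t$ is a hit for at least
$\min(t,j)+1$ members of $\X_j$.
\end{lemma}

\begin{proof}
We use Lemma \ref{few} at time $t-1$ with $Y=R_t$, noting that
$n-|R_t|\le m$.

If $t>j$, the lemma shows that round $t$ is a hit for all but at most $m$ of
the $m+1+j$ members of $\X_j$.

If $t\le j$, apply it to $\X_{t-1}$, which has $m+t$ members. Round $t$ is a
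hit for at least $t$ of them. It is also a hit for the further member $x_t$ of
$\X_j$, because $x_t\in O_{t-1}(x_t)\cap R_t$.
\end{proof}

\subsection{Part (1) of Theorem \ref{main}}

Suppose that the setup above holds with $T=2n-3$. Let $\X=\X_{n-1}$, a list of
$n+m$ members, and put
\[
\Phi_t=\sum_{x\in\X}|O_t(x)|.
\]
Apply Lemma \ref{few} with $j=t=n-1$ and $Y=\{y\}$. It shows that every vertex
$y$ belongs to $O_{n-1}(x)$ for at least $(n+m)-(n-1)=m+1$ members $x$ of $\X$.
Summing over $y$ gives
\[
\Phi_{n-1}\ge n(m+1).
\]
By Lemmas \ref{grow} and \ref{hits}, each of the remaining $n-2$ rounds raises
$\Phi$ by at least $n$. Hence
\[
\Phi_T\ge n(m+1)+n(n-2)=n(n+m-1).
\]
On the other hand, no member of $\X$ is a broadcaster, so
\[
\Phi_T\le(n+m)(n-1)=n(n+m-1)-m.
\]
Since $m\ge1$, this is a contradiction.

\subsection{Part (2) of Theorem \ref{main}}

Here we use the fact that a message held by more than $m$ vertices can no
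longer be kept away from the roots.

\begin{claim}\label{crit}
If $j\ge1$ is an integer and $j(j+3)>2m(m-1)$, then $b_k(n)\le n-2+j$.
\end{claim}

\begin{proof}
Suppose that the setup holds with $T=n-2+j$. Let $N=m-1+j$, so that
$j\le N$ and $T=N+k-1$. By Lemma \ref{hits}, the total number of hits for
members of $\X_j$ in rounds $1,\ldots,N$ is at least
\[
\sum_{t=1}^j(t+1)+(m-1)(j+1)=\frac{j(j+3)}2+(m-1)(j+1)>(m-1)(m+1+j).
\]
Some $x\in J$ therefore has at least $m$ hits in these rounds, and Lemma
\ref{grow} gives $|O_N(x)|\ge m+1$. A set of this size meets every $R_t$, so
each of the last $k-1$ rounds is a hit for $x$ as well. Consequently
\[
|O_T(x)|\ge(m+1)+(k-1)=n,
\]
contrary to the choice of $J$.
\end{proof}

Take $j=\lfloor\sqrt2\,m\rfloor$. Then
\[
j(j+3)>(\sqrt2\,m-1)(\sqrt2\,m+2)=2m^2+\sqrt2\,m-2>2m(m-1),
\]
and Part (2) follows from the claim.

\subsection{Part (3) of Theorem \ref{main}}

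Let $w=\min(m-1,\lfloor\frac{k-1}2\rfloor)$. By (F1) we may assume that
$w\ge1$. We construct $n+w-2$ rounds after which $m+1$ vertices are not
broadcasters. First $m$ messages are held back for $w$ rounds, and then one
further message is held back for $w$ rounds.

Let $V=\{1,\ldots,n\}$, $z=n-w-1$ and $y=n-w$, and partition $V$ into
\[
A=\{1,\ldots,m\},\qquad B=\{m+1,\ldots,z\},\qquad Y=\{y,\ldots,n\}.
\]
The choice of $w$ ensures that
\begin{equation}\label{room}
z\ge k\qquad\text{and}\qquad m+w\le z.
\end{equation}

\medskip
\textbf{Phase I} ($w$ rounds). Use the directed cycle
\[
m+1\to m+2\to\cdots\to n\to m+1,
\]
together with an arc from $z$ to each vertex of $A$. The $k$ vertices of
$B\cup Y$ are roots. No arc leaves a vertex of $A$, and the message of $y$
advances one step along the cycle in each round without reaching $z$. So
\[
O_w(a)=\{a\}\quad(a\in A),\qquad O_w(y)=Y.
\]

\medskip
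\textbf{Phase II} ($w$ rounds). Use the directed path $1\to2\to\cdots\to n$,
together with the arc $z\to1$. The vertices $1,\ldots,z$ are roots, and by
\eqref{room} there are at least $k$ of them. No arc leaves $Y$. Again by
\eqref{room}, the message of $a\in A$ does not reach $z$ before the last round
of the phase. So
\[
O_{2w}(a)=\{a,a+1,\ldots,a+w\}\quad(a\in A),\qquad O_{2w}(y)=Y.
\]

\medskip
\textbf{Phase III} ($n-w-2$ rounds). Use the directed cycle
$1\to2\to\cdots\to n\to1$, in which every vertex is a root. For each
$x\in A\cup\{y\}$ the set $O_{2w}(x)$ is an interval of this cycle, of size
$w+1$. It gains exactly one vertex in each round, and ends the phase with size
$n-1$.
\medskip

After these $n+w-2$ rounds there are at most $n-(m+1)=k-1$ broadcasters, so
$b_k(n)\ge n-1+w$. Finally, $3k\ge2n-1$ is equivalent to $k\ge2m-1$, and in
that case $w=m-1$. This finishes the proof of Theorem \ref{main}.
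\medskip

For $m\le4$ Claim \ref{crit} applies with $j=m$. Hence $b_k(n)=2n-k-2$
whenever $1\le n-k\le4$ and $3k\ge2n-1$.

\begin{question}
Is $b_k(n)=2n-k-2$ for all $k$ with $\frac{2n-1}3\le k<n$?
\end{question}

\section{Proof of Theorem \ref{undirected}}\label{sec:undirected}

We follow only the messages of five distinct vertices $s_1,\ldots,s_5$. The
\emph{label} of a vertex $v$ at time $t$ is the set $\{i\mid v\in O_t(s_i)\}$.
In a round, each label is replaced by its union with the labels of the
neighbors. A vertex is \emph{empty} if its label is $\emptyset$, and
\emph{full} if its label is $\{1,\ldots,5\}$.

\begin{lemma}\label{reverse}
If some sequence of $T$ undirected spanning trees leaves no vertex full, then
$u(n)>T$.
\end{lemma}

\begin{proof}
Use the same trees in the opposite order. Since the edges are undirected, the
message of $v$ reaches $s_i$ in the reversed sequence if and only if the
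message of $s_i$ reaches $v$ in the original one. So the reversed sequence has
no broadcaster at time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undirected}]
Let $q=\lfloor n/58\rfloor$, which we may assume to be positive. We construct
$35q-1$ trees that leave no vertex full. It is enough to do so for $n=58q$.
Indeed, additional vertices can be attached in every round as leaves to one
fixed vertex $v$. Their labels are then always contained in that of $v$, so
they are never full and have no effect on the other labels.

The construction has two stages. In the first, every message gains only one
vertex per round, until no empty vertex is left. In the second, the vertices
are arranged on a cycle and the trees are paths.

\medskip
\textbf{Stage I.} Call a partition $\cp$ of $\{1,\ldots,5\}$ \emph{admissible}
if every nonempty label is contained in one of its parts.

\begin{claim}\label{hub}
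Suppose that $\cp$ is admissible and that at least $|\cp|$ vertices are empty.
Then there is a spanning tree whose only effect is that, for each $P\in\cp$,
one empty vertex acquires the label $P$.
\end{claim}

\noindent\emph{Proof of the claim.}
Join all the empty vertices in a path, and choose distinct vertices $h_P$,
$P\in\cp$, on it. Attach each nonempty vertex as a leaf to $h_P$, where $P$ is
the part containing its label. The attached leaves receive nothing, since
$h_P$ is empty at the start of the round. The vertices of the path other than
the $h_P$ receive nothing either. The vertex $h_P$ receives only elements of
$P$, and it receives all of them, as it is adjacent to $s_i$ for every
$i\in P$. \hfill$\diamondsuit$
\medskip

Such a round keeps $\cp$ admissible, and any partition coarser than an
admissible one is admissible. We apply Claim \ref{hub}
\begin{itemize}
\item $4q-1$ times with the parts $\{1\},\{2\},\{3\},\{4\},\{5\}$, then
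\item $2q$ times with the parts $\{1,2\},\{3\},\{4\},\{5\}$, and then
\item $10q$ times with the parts $\{1,2\},\{3,4\},\{5\}$.
\end{itemize}
This takes $16q-1$ rounds. It uses $5(4q-1)+8q+30q=58q-5$ empty vertices, which
is exactly the number available. The labels are now distributed as follows.
\[
\begin{array}{c|ccccccc}
\text{label}&\{1\}&\{1,2\}&\{2\}&\{3\}&\{3,4\}&\{4\}&\{5\}\\ \hline
\text{number of vertices}&4q&12q&4q&6q&10q&6q&16q
\end{array}
\]

\medskip
\textbf{Stage II.} Identify $V$ with $\mathbb{Z}_{58q}$, listing the seven
classes consecutively in the order of the table and starting at $0$. For
integers $a<b$, write $[a,b)$ for the set of residues of
$aq,aq+1,\ldots,bq-1$. Let $Q_c$ be the spanning path obtained from the natural
cycle on $\mathbb{Z}_{58q}$ by deleting the edge between $cq-1$ and $cq$.

The holders of each message form an interval of the cycle. In a round with the
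tree $Q_c$, such an interval gains one vertex at each end, except at an end
from which it would have to cross the deleted edge. We use $Q_{42}$ for $2q$
rounds, then $Q_2$ for $12q$ rounds, and then $Q_{30}$ for $5q$ rounds. The
intervals develop as follows.
\[
\begin{array}{l|ccccc}
\text{message}&1&2&3&4&5\\ \hline
\text{after Stage I}&[0,16)&[4,20)&[20,36)&[26,42)&[42,58)\\
\text{after }Q_{42}&[-2,18)&[2,22)&[18,38)&[24,\mathbf{42})&[\mathbf{42},60)\\
\text{after }Q_{2}&[-14,30)&[\mathbf{2},34)&[6,50)&[12,54)&[30,\mathbf{60})\\
\text{after }Q_{30}&[-19,\mathbf{30})&[-3,39)&[1,55)&[7,59)&[\mathbf{30},65)
\end{array}
\]
In each of the last three rows, the two ends in bold are congruent to $c$
modulo $58$, and stay in place while $Q_c$ is used. The other eight ends do not
meet the deleted edge during those rounds, and so they move in every round.

By the last row, the sets of vertices lacking messages $1,2,3,4,5$ are,
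respectively,
\[
[30,39),\qquad[39,55),\qquad[55,59),\qquad[59,65),\qquad[65,88).
\]
Their union is $[30,88)=V$. Thus no vertex is full after
$(16q-1)+19q=35q-1$ rounds, and Lemma \ref{reverse} gives $u(n)\ge35q$.
\end{proof}

\end{document}
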